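\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tG}{\widetilde G}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

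\title{Stable algorithms find isolated perceptron solutions\\ with exponentially small probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all solutions of the binary perceptron are isolated at linear Hamming distance. Gong, Huang, Li and Sellke proved that an algorithm which is stable under Gaussian resampling locates such a solution with probability at most $0.84233+o(1)$. We replace this constant by sharp rates.

Suppose that stability at noise level $\eta$ fails with probability at most $t$. If the isolation radius is at most a small multiple of $N$, the success probability is at most $t+Ce^{-c\eta N}$. The order of the exponent is optimal: at negative margin and small density, we construct stable algorithms that succeed with probability $e^{-C\eta N}$. For larger radii, where locating a solution allows a larger error, we prove the bound $O(t+(\eta N)^{-1/2})$. Here exponential decay is false: at large margin and critical density, a clipped linear function succeeds with probability $\Omega(N^{-1/2})$. At small linear radii we also show that polynomials of degree $D$ succeed with probability at most $\exp(-\widetilde\Omega(N/D^2))$, with no moment assumption.

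The main tool is a flow on the disorder that keeps a solution isolated and expands Gaussian measure.
\end{abstract}

\section{Introduction}

The binary perceptron asks for a vertex of the hypercube that lies in $M$ random halfspaces. Efficient algorithms solve it at positive constraint density, although a typical solution is far from every other solution. This paper determines how unlikely it is for a stable algorithm to find one of these isolated solutions.

\subsection{Perceptron models}

Let $G\in\R^{M\times N}$ have i.i.d.\ standard Gaussian entries and rows $g^1,\dots,g^M$, with $M/N\to\alpha\in(0,\infty)$. For $\sigma\in\Sigma_N=\{-1,+1\}^N$, put $h(\sigma)=G\sigma/\sqrt N$. The asymmetric binary perceptron with margin $\kappa\in\R$ has solution set
\[
\cS(G)=\{\sigma\in\Sigma_N:\ h_a(\sigma)\ge\kappa\text{ for all }a\le M\}.
\]

\paragraph{Satisfiability threshold and algorithms.}
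Krauth and M\'ezard \cite{KM89} predicted the density at which solutions disappear; see \cite{DS19,Hua24} for proofs at $\kappa=0$ and \cite{Xu21,NS23} for sharp thresholds. Efficient algorithms at positive density include those of \cite{KR98,ALS22,LSZ25,JL26}.

\paragraph{Strong freezing.}
At every density, all but a vanishing fraction of the solutions have no other solution within distance $\Omega(N)$. This was proved for the symmetric perceptron in \cite{PX21,ALS21}, and for the present model by Gong and Li \cite{GL26}.

\paragraph{Why algorithms may still succeed.}
The accepted explanation is that algorithms find rare, well-connected clusters \cite{BIL15,ALS22}. It leaves open whether an algorithm could also find an isolated solution, a question posed in \cite{EG25}. Gong, Huang, Li and Sellke \cite{GHLS26} showed that stable algorithms do so with probability at most $(3\sqrt{17}-9)/4+o(1)\approx0.84$, and asked whether this can be lowered to $o(1)$.

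\subsection{Main results: the probability of locating an isolated solution}

We use the definitions of \cite{GHLS26}. An algorithm is a measurable map $\cA(G,\omega)\in[-1,1]^N$, where $\omega$ is an independent seed that we usually omit. Given $\eta\in(0,1)$ and an independent copy $G'$ of $G$, set
\begin{equation}\label{eq:noise}
\tG=\sqrt{1-\eta}\,G+\sqrt\eta\,G'.
\end{equation}

\begin{definition}[Isolated solution]
A solution is \emph{$k$-isolated} if every other solution is at Hamming distance greater than $k$ from it. The set of these solutions is $\cS^\circ_k(G)$.
\end{definition}

\begin{definition}[Stability]
An algorithm is \emph{$(\rho,t)$-stable at noise level $\eta$} if
$\P[\|\cA(G,\omega)-\cA(\tG,\omega)\|>\rho]\le t$.
\end{definition}

\begin{definition}[Locating solutions]
An algorithm \emph{locates} a $k$-isolated solution if its output is within Euclidean distance $\sqrt k/3$ of $\cS_k^\circ(G)$. We write $p_k(\cA)$ for the probability of this event.
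\end{definition}

The main theorem of \cite{GHLS26} treats $k=\lfloor\iota N\rfloor$ for fixed $\iota\in(0,1)$, with $\rho=o(\sqrt N)$, $t=o(1)$ and $(\log N)/N\ll\eta\ll1$. All statements below are for sufficiently large $N$.

\subsubsection{Stable algorithms succeed with exponentially small probability}

\begin{theorem}\label{thm:main}
Fix $\kappa\in\R$ and $\alpha>0$. There are $\iota_0,c,C>0$ with the following property. If $1\le k\le\iota_0N$, $\eta\in(0,1)$, and $\cA$ is $(\rho,t)$-stable at noise level $\eta$ with $\rho\le\frac23\sqrt k$, then
\[
p_k(\cA)\le t+Ce^{-c\eta N}.
\]
\end{theorem}

\begin{remark}
An $\iota N$-isolated solution is isolated at every smaller radius. So for algorithms that must \emph{output} the solution, the bound holds for every $\iota\in(0,1)$, provided $\rho/\sqrt N$ is small enough.

The term $t$ cannot be dropped. An algorithm that runs exhaustive search on an event of probability $t/2$, and outputs $0$ otherwise, is $(0,t)$-stable.
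\end{remark}

The second term is sharp up to the constant in the exponent, throughout the range of $\eta$ considered in \cite{GHLS26}. Let $\xi$ denote a standard Gaussian variable.

\begin{theorem}\label{thm:sharp}
Fix $\kappa<0$ and $0<\alpha\le\frac14\P[|\xi|\le|\kappa|/2]$. For every small enough $\iota>0$ and every $\eps>0$, there is $C$ with the following property. For each $\eta\in[(\log N)/N,1)$, some algorithm outputs an $\lfloor\iota N\rfloor$-isolated solution with probability
\[
p\ge e^{-C\eta N}
\]
and is $(\eps\sqrt N,\,e^{-\eta N}p)$-stable at noise level $\eta$.
\end{theorem}

The algorithm in this theorem is not efficient. It shows the limit of what stability alone can imply.

\subsubsection{Large isolation radii}

As $\iota$ grows, so does the error allowed in locating a solution. The next bound covers every $\iota$.

\begin{theorem}\label{thm:all}
Fix $\kappa\in\R$, $\alpha>0$ and $\iota\in(0,1)$, and let $k=\lfloor\iota N\rfloor$. There is $C$ such that, for all $\eta\in(0,1)$, every algorithm that is $(\sqrt k/10,t)$-stable at noise level $\eta$ satisfies
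\[
p_k(\cA)\le C\Big(t+\frac1{\sqrt{\eta N}}\Big).
\]
\end{theorem}

In particular $p_k(\cA)=o(1)$ whenever $t\to0$ and $\eta N\to\infty$, which answers Open problem 1 of \cite{GHLS26}. One might expect exponential decay here too, but it fails. Let $\Pi$ be the coordinatewise projection onto $[-1,1]^N$.

\begin{theorem}\label{thm:critical}
Fix $\iota\in(0,1)$ and let $k=\lfloor\iota N\rfloor$. For every large enough $\kappa$, there are $K,c>0$ and integers $M=M_N=\Theta(N)$ such that $\cA(G)=\Pi(KG^\top\one/\sqrt M)$ satisfies
\[
p_k(\cA)\ge cN^{-1/2}.
\]
\end{theorem}

The ratio $M_N/N$ converges along a subsequence. This algorithm is $(2K\sqrt{\eta N},e^{-\Omega(N)})$-stable at every noise level $\eta$, because $G^\top\one/\sqrt M$ is a standard Gaussian vector. Hence the restriction on $k$ in Theorem~\ref{thm:main} cannot be removed, and Theorem~\ref{thm:all} is sharp for small fixed $\eta$.

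\subsubsection{Low-degree consequence}

A \emph{degree-$D$ algorithm} is a map $\cA=\Pi\circ\cA^\circ$ where, for each seed, the coordinates of $\cA^\circ$ are polynomials in $G$ of degree at most $D$. It is \emph{$K$-normalized} if $\E\|\cA^\circ(G)\|^2\le KN$. For normalized algorithms of degree $o(N/\log N)$, \cite{GHLS26} again gives the bound $0.84233+o(1)$.

\begin{theorem}\label{thm:poly}
Fix $\kappa\in\R$, $\alpha>0$, $\iota\in(0,1)$ and $K>0$, and let $k=\lfloor\iota N\rfloor$. There are $c,C>0$ such that every degree-$D$ algorithm with $1\le D\le N$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\iota\le\iota_0$, then $p_k(\cA)\le C\exp\big(-cN/(D\log(eD))^2\big)$.
\item[(b)] If $\iota\le\iota_0$ and $\cA$ is $K$-normalized, then $p_k(\cA)\le C\exp\big(-c\sqrt{N/D}\,/\log(eN/D)\big)$.
\item[(c)] If $\cA$ is $K$-normalized, then $p_k(\cA)\le C\sqrt{D/N}$.
\end{enumerate}
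\end{theorem}

For bounded $D$, part (a) is $e^{-\Omega(N)}$, like random guessing, and part (c) is sharp by Theorem~\ref{thm:critical}.

\subsection{Related work}

\subsubsection{Isolated solutions}
The closest work is \cite{GHLS26}. We take two observations from it: a small ball contains at most one isolated solution, and the constraints of nearby configurations move together. Li and Schoenbach \cite{LS26} proved an $o(1)$ bound for the different class of online algorithms, by combining uniqueness with anti-concentration. The proof of strong freezing in \cite{GL26} uses the FKG inequality to decouple the presence of a neighbor from the global solution count. Step~3 of Section~\ref{sec:critical} is an argument of the same type.

\subsubsection{Overlap gaps and low-degree polynomials}
Hardness for stable algorithms is usually derived from an overlap gap property \cite{Gam21,GJW24}. Huang and Sellke \cite{HS25} strengthened this method to give success probability $o(1)$ in several models. As in \cite{HS25,GHLS26}, we use Jensen's inequality to correlate success on two instances. Like \cite{GHLS26}, we need no overlap gap. Part (a) of Theorem~\ref{thm:poly} reaches degree about $\sqrt N$, the scale suggested by Kane's noise sensitivity bound for polynomial threshold functions \cite{Kan11}.

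\subsection{Technical overview}

\paragraph{The exponential bound.}
By stability, $\tG$ predicts a small ball containing the solution $\sigma$ located for $G$. We distinguish two cases. If $\sigma$ has many nearly tight constraints, then fresh noise destroys $\sigma$ and all its neighbors. A second instance, resampled from $\tG$, then has no solution in the ball.

If $\sigma$ has few nearly tight constraints, we lower $h(\sigma)$ along a flow for time $\lambda\eta$. The solution stays isolated, since its neighbors are lowered too. The flow expands Gaussian measure by $e^{\Omega(\lambda\eta N)}$, and the noise hides the displacement at a cost of $e^{O(\lambda^2\eta N)}$. For small $\lambda$ the gain exceeds the cost. The ball holds at most one isolated solution, so this case must be exponentially rare. Different neighbors are threatened by different constraints, and we handle them all at once by steering the flow with a soft minimum.

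\paragraph{The other upper bounds.}
For polynomials, we restrict to a random sphere of instances and count sign patterns. Theorem~\ref{thm:all} adapts the classical $\sqrt M$ bound on the total influence of a monotone function: a unique solution in a ball makes a constant fraction of the rows pivotal.

\paragraph{The lower bounds.}
For Theorem~\ref{thm:sharp}, we plant a point whose neighborhood is about to lose its last solution. Planted models were used to study atypical clusters in \cite{BEKZ24}. For Theorem~\ref{thm:critical}, we add constraints one at a time, as in \cite{Xu21,NS23}, and show that the solution is unique at some time in a window of width $O(\sqrt N)$.

\subsection{Organization}
Section~\ref{sec:prop} treats the two cases above. Section~\ref{sec:proofs} proves the upper bounds and then the lower bounds. Section~\ref{sec:disc} states what remains open.

\subsection{Notations}
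We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\dH$ for Hamming distance, so $\|\sigma-\tau\|^2=4\dH(\sigma,\tau)$. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$. Constants $c,C>0$ may change from line to line and depend only on the fixed parameters. The upper bounds use only $\alpha/2\le M/N\le2\alpha$.

\subsection{Preliminaries}
We use Gaussian concentration and isoperimetry and the inequalities of Harris and Efron--Stein in their standard forms \cite{BLM13}. The next lemma is a case of Wang's Harnack inequality \cite{Wan97}.

\begin{lemma}\label{lem:harnack}
Let $q(G)=\P[\tG\in E\mid G]$ for a measurable set $E$. Then $q(G_1)^2\le e^{\|G_1-G_2\|^2/\eta}q(G_2)$ for all matrices $G_1,G_2$.
\end{lemma}
\begin{proof}
The likelihood ratio of the two conditional laws of $\tG$ has second moment $\exp((1-\eta)\|G_1-G_2\|^2/\eta)$. Apply Cauchy--Schwarz.
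\end{proof}

\begin{proposition}[\cite{War68}; see \cite{GJ95} for this form]\label{prop:warren}
Any $\ell\ge n$ real polynomials of degree at most $d$ in $n$ variables realize at most $(8ed\ell/n)^n$ sign patterns in $\{-,0,+\}^\ell$.
\end{proposition}

\begin{proposition}[\cite{LSZ25}]\label{prop:lsz}
For each $\eps\in(0,1)$ and all large enough $\kappa$, if $\alpha=(1-\eps)\frac2{\pi\kappa^2}$, then $\cS(G)\ne\emptyset$ with probability $1-o(1)$.
\end{proposition}

\section{Properties of isolated solutions}\label{sec:prop}

\subsection{Monotonicity and regularity}

Fix $\sigma\in\Sigma_N$. Write $h=h(\sigma)$, $y=h-\kappa\one$ and $G=h\sigma^\top/\sqrt N+W$. The vector $h$ is standard Gaussian and independent of $W$. With $d_\tau=\dH(\sigma,\tau)/N$, we have
\begin{equation}\label{eq:mono}
h(\tau)=(1-2d_\tau)h+W\tau/\sqrt N.
\end{equation}
Thus, for fixed $W$, lowering coordinates of $h$ creates no new solution $\tau$ with $d_\tau\le1/2$. The rows in which $\tau$ is disadvantaged relative to $\sigma$ form the set
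\[
J_\tau=\{a:\ (W\tau)_a/\sqrt N\le-\sqrt{d_\tau}/2\}.
\]
For fixed $\sigma$ and $\tau$, it depends only on $W$. Note that $J_\sigma=\{1,\dots,M\}$.

\begin{lemma}\label{lem:regular}
There are constants $B\ge20$ and $\delta\in(0,1/4)$, and an event $\cG$ with $\P[\cG^c]\le e^{-cN}$, on which the following hold for every $\sigma$.
\begin{enumerate}
\item[(i)] At most $M/10$ rows have $|h_a|>B$.
\item[(ii)] For each $\tau$ with $d_\tau\le\delta$, at least $M/10$ rows $a\in J_\tau$ have $|h_a|\le B$.
\end{enumerate}
\end{lemma}
\begin{proof}
With probability $1-e^{-cN}$ we have $\|G\|_{\mathrm{op}}\le2(\sqrt M+\sqrt N)$. Then $\|h\|^2\le CM$ for all $\sigma$, which gives (i).

Fix $v\ne0$. Since $\Phi(-1/2)>0.3$, Hoeffding's inequality shows that at least $M/5$ rows satisfy $\la g^a,v\ra\le-\|v\|/2$, except with probability $e^{-M/50}$. For small $\delta$, we can take a union bound over all $v\in\{0,\pm2\}^N$ with at most $\delta N$ nonzero entries. Now take $v=\tau-\sigma$. By (i), at least $M/10$ of these rows have $|h_a|\le B$. For them, \eqref{eq:mono} gives
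\[
(W\tau)_a/\sqrt N=\la g^a,v\ra/\sqrt N+2d_\tau h_a\le-\sqrt{d_\tau}+2Bd_\tau\le-\sqrt{d_\tau}/2,
\]
provided $\delta\le(4B)^{-2}$. The case $\tau=\sigma$ follows from (i).
\end{proof}

\subsection{Fragility of pinned solutions}

Set
\[
b=|\kappa|+1,\qquad c_1=\tfrac1{20}e^{-b(B+|\kappa|)},\qquad \eps_0=c_1\alpha/20.
\]
For the rest of this section, $k\le\iota_0N$ and $1/N\le\eta\le\iota_0$. Let $\cN_\sigma$ be the Hamming ball of radius $k$ around $\sigma$. For $\tau\in\cN_\sigma$, define
\[
s_\tau=(\eta+d_\tau)^{2/3},\qquad U_\tau=\sum_{a\in J_\tau}e^{-y_a/s_\tau}.
\]
The sum $U_\tau$ is a smooth count of the nearly tight constraints that threaten $\tau$.

\begin{definition}
A solution $\sigma$ is \emph{pinned} if $U_\tau>\eps_0s_\tau N$ for every $\tau\in\cN_\sigma$. Otherwise it is \emph{loose}.
\end{definition}

We choose $\iota_0\le\delta$ so small that, for all $\tau\in\cN_\sigma$,
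\begin{equation}\label{eq:small}
s_\tau\le\frac1b,\qquad Ms_\tau\le\frac{\eps_0N}2,\qquad 2s_\tau\log\frac1{s_\tau}+2|\kappa|(\eta+d_\tau)\le\frac{\sqrt{\eta+d_\tau}}4,
\end{equation}
and also
\begin{equation}\label{eq:entropy}
\sum_{\tau\in\cN_\sigma}e^{-\eps_0s_\tau N/4}\le2e^{-\eps_0\eta N/4}.
\end{equation}
To get \eqref{eq:entropy}, note that $s_\tau\ge\eta+d_\tau^{2/3}/2$, that $\binom N{dN}\le e^{dN\log(e/d)}$, and that $\eps_0d^{2/3}/8\ge d\log(e/d)+d$ for small $d$.

\begin{lemma}\label{lem:pinned}
Let $\overline G=(1-\eta)G+\sqrt{2\eta-\eta^2}\,G''$, where $G''$ is an independent copy of $G$. If $\sigma$ is a pinned solution of $G$, then
\[
\P[\cS(\overline G)\cap\cN_\sigma\ne\emptyset\mid G]\le2e^{-\eps_0\eta N/4}.
\]
\end{lemma}
\begin{proof}
Fix $\tau\in\cN_\sigma$ and write $s=s_\tau$, $d=d_\tau$. Rows with $y_a>2s\log(1/s)$ contribute at most $Ms^2\le\eps_0sN/2$ to $U_\tau$. So at least $\eps_0sN/2$ rows of $J_\tau$ have $0\le y_a\le2s\log(1/s)$. For such a row, by \eqref{eq:mono} and \eqref{eq:small}, the conditional mean of $(\overline G\tau)_a/\sqrt N$ is at most
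\[
\kappa+y_a+|\kappa|(\eta+2d)-\sqrt d/4\le\kappa+\sqrt\eta/4.
\]
The conditional variance is at least $\eta$, so the constraint fails with probability at least $\Phi(-1/4)>0.4$. The rows are conditionally independent. Hence $\tau\in\cS(\overline G)$ with probability at most $0.6^{\eps_0sN/2}\le e^{-\eps_0sN/4}$. Sum over $\tau$ using \eqref{eq:entropy}.
\end{proof}

\subsection{An expanding flow for loose solutions}

Let $\mathcal I_\sigma=\{G:\sigma\in\cS_k^\circ(G)\}$, and let $\mathcal L_\sigma$ be the set of $G\in\mathcal I_\sigma\cap\cG$ for which $\sigma$ is loose.

\begin{lemma}\label{lem:flow}
For each $\lambda\in(0,1]$ there is a measurable map $\Psi_\sigma:\mathcal L_\sigma\to\mathcal I_\sigma$ such that $\|\Psi_\sigma(G)-G\|\le\lambda\eta\sqrt M$ and, for every measurable $q\ge0$,
\[
\E\big[\one_{\mathcal L_\sigma}\,q(\Psi_\sigma(G))\big]\le e^{-c_1\lambda\eta M}\,\E\big[\one_{\mathcal I_\sigma}\,q(G)\big].
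\]
\end{lemma}
\begin{proof}
\emph{Step 1: the flow.}
Fix $W$, and hence the sets $J_\tau$. For $0<s\le1/b$, let $\theta_s(z)=e^{-bz}-e^{-z/s}$. Then $\theta_s(0)=0$, and for $z\ge0$ we have $0\le\theta_s(z)\le e^{-bz}$. Since $b-|\kappa|=1$, it follows that
\begin{equation}\label{eq:theta}
(\kappa+z)\theta_s(z)-\theta_s'(z)\ge e^{-bz}-s^{-1}e^{-z/s}\qquad(z\ge0).
\end{equation}
Define a probability measure $\mu$ on $\cN_\sigma$ and a vector field $V$, both smooth in $y$, by
\[
\mu(\tau)=\frac1Z\exp(3\eps_0s_\tau N-U_\tau),\qquad
V_a(y)=\E_\mu\big[\one\{a\in J_\tau\}\,\theta_{s_\tau}(y_a)\big].
\]
Here $Z$ is the normalizing sum. On the orthant $\{y\ge0\}$ we have $0\le V_a\le1$, and $V_a=0$ when $y_a=0$. So the flow $\dot y=-V(y)$ is defined on the orthant for all positive times, preserves it, and lowers every coordinate. Its time maps are smooth and injective.

Let $\Psi_\sigma$ run this flow for time $\lambda\eta$, keeping $W$ fixed. The displacement is at most $\lambda\eta\sqrt M$. By \eqref{eq:mono}, $\sigma$ remains a $k$-isolated solution.

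\smallskip\noindent\emph{Step 2: the measure $\mu$ favors small $U_\tau$.}
Start the flow in $\mathcal L_\sigma$. Each $y_a$ falls by at most $\eta\le s_\tau$, so each $U_\tau$ grows by a factor of at most $e<3$. Some $\tau$ initially has $U_\tau\le\eps_0s_\tau N$, and therefore $Z\ge1$ along the whole trajectory. Thus any $\tau$ with $U_\tau>4\eps_0s_\tau N$ has $\mu(\tau)\le e^{-\eps_0s_\tau N}$. Since $s_\tau\ge N^{-2/3}$, we also have $U_\tau/s_\tau\le M/s_\tau\le e^{\eps_0s_\tau N/2}$ for large $N$. By \eqref{eq:entropy},
\begin{equation}\label{eq:gibbs}
\E_\mu[U_\tau/s_\tau]\le4\eps_0N+2\le5\eps_0N.
\end{equation}

\smallskip\noindent\emph{Step 3: expansion.}
Put $r_a(\tau)=-\partial_aU_\tau=\one\{a\in J_\tau\}s_\tau^{-1}e^{-y_a/s_\tau}\ge0$. Then $\partial_a\mu(\tau)=\mu(\tau)(r_a(\tau)-\E_\mu r_a)\le\mu(\tau)r_a(\tau)$. As $0\le\theta_s\le1$, this gives
\[
\partial_aV_a\le\E_\mu\big[\one\{a\in J_\tau\}\theta'_{s_\tau}(y_a)+r_a(\tau)\big].
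\]
Sum over $a$, and use \eqref{eq:theta} and $\sum_ar_a(\tau)=U_\tau/s_\tau$, to obtain
\[
\la h,V\ra-\operatorname{div}V\ge\E_\mu\Big[\sum_{a\in J_\tau}e^{-by_a}-\frac{2U_\tau}{s_\tau}\Big].
\]
By Lemma~\ref{lem:regular}(ii), the inner sum is initially at least $2c_1M$, and it increases along the flow. With \eqref{eq:gibbs}, the right side is at least $2c_1M-10\eps_0N\ge c_1M$.

By Liouville's formula, the left side is the time derivative of the logarithm of the Gaussian density at the moving point times the Jacobian of the flow. This product therefore grows by a factor of at least $e^{c_1\lambda\eta M}$. Change variables in $h$ and integrate over $W$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of the exponential bound}

A \emph{selection rule} is a measurable map $\hs$ that sends each $G$ to an element of $\cS_k^\circ(G)$ or to a failure symbol. We show that no selection rule can be predicted from a noisy copy of the instance.

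\begin{proposition}\label{prop:chaos}
Let $1\le k\le\iota_0N$ and $\eta\in(0,1)$. Let $\hs$ be a selection rule, and let $\cX(\tG)\subseteq\Sigma_N$ be a measurable choice of a set of Hamming diameter at most $k$. Then
\[
\P[\hs(G)\in\cX(\tG)]\le Ce^{-c\eta N}.
\]
\end{proposition}
\begin{proof}
The claim is trivial for $\eta<1/N$. For $\eta>\iota_0$, we can generate $\tG$ from a copy at noise level $\iota_0$ by adding independent noise. Conditioning on that noise reduces the claim to $\eta=\iota_0$, after changing $c$. So assume $1/N\le\eta\le\iota_0$.

\smallskip\noindent\emph{The pinned case.}
Let $P_1$ be the probability that $\hs(G)$ is pinned and lies in $\cX(\tG)$. Given $\tG$, draw a conditionally independent copy $\overline G$ of $G$. The pair $(G,\overline G)$ is distributed as in Lemma~\ref{lem:pinned}. By Jensen's inequality, with probability at least $P_1^2$, both $\hs(G)$ and $\hs(\overline G)$ are pinned and lie in $\cX(\tG)$. In that event $\overline G$ has a solution in $\cN_{\hs(G)}$. Hence $P_1^2\le2e^{-\eps_0\eta N/4}$.

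\smallskip\noindent\emph{The loose case.}
Let $P_2$ be the probability that $\cG$ holds and $\hs(G)$ is loose and lies in $\cX(\tG)$. Put $q_\sigma(G)=\P[\sigma\in\cX(\tG)\mid G]$. Since $\hs$ is a function of $G$ alone, Cauchy--Schwarz and Lemmas~\ref{lem:harnack} and~\ref{lem:flow} give
\begin{align*}
P_2^2\le\sum_\sigma\E\big[\one_{\mathcal L_\sigma}q_\sigma(G)^2\big]
&\le e^{\lambda^2\eta M}\sum_\sigma\E\big[\one_{\mathcal L_\sigma}q_\sigma(\Psi_\sigma(G))\big]\\
&\le e^{(\lambda^2-c_1\lambda)\eta M}\sum_\sigma\E\big[\one_{\mathcal I_\sigma}q_\sigma(G)\big].
\end{align*}
The last sum equals $\E|\cS_k^\circ(G)\cap\cX(\tG)|$. This is at most $1$, because $\cX(\tG)$ has diameter at most $k$. Taking $\lambda=c_1/2$ gives $P_2^2\le e^{-c_1^2\eta M/4}$.

The probability in the statement is at most $P_1+P_2+\P[\cG^c]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the seed. Let $\hs(G)$ be the solution located by $\cA(G)$, if there is one. Let $\cX(\tG)=\{\tau\in\Sigma_N:\|\tau-\cA(\tG)\|\le\sqrt k\}$, a set of Hamming diameter at most $k$. If $\cA$ succeeds on $G$ and $\|\cA(G)-\cA(\tG)\|\le\rho$, then $\hs(G)\in\cX(\tG)$. Apply Proposition~\ref{prop:chaos} and average over the seed.
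\end{proof}

\subsection{Low-degree polynomials}

A polynomial could be unstable precisely on the rare instances where it succeeds. We get around this by counting. Let $\mathbb S^n\subset\R^{n+1}$ be the unit sphere, and set $\operatorname{sgn}0=1$.

\begin{lemma}\label{lem:classes}
Let $k=\lfloor\iota N\rfloor$ and $m,n\ge1$. Let $f:\mathbb S^n\to\R^N$ have polynomial coordinates of degree at most $m$. Apart from one point, $\mathbb S^n$ can be partitioned into at most $(Cm\log(em))^n$ measurable classes such that $\operatorname{sgn}f$ has Hamming diameter at most $k/10$ on each class. Here $C$ depends only on $\iota$.
\end{lemma}
\begin{proof}
By stereographic projection, the coordinates of $f$ have the same signs as polynomials of degree at most $2m$ on $\R^n$. Take a maximal family of realized sign vectors with pairwise distances greater than $k/20$, and let $P$ be its size. Assigning each point to a nearest member gives $P$ classes of the required diameter.

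To bound $P$ we use Dudley's sampling argument \cite{Dud78}. Choose $\ell=\max\{n,\lceil40(N/k)\log P\rceil\}$ independent uniform coordinates. Two given members agree on all of them with probability at most $P^{-2}$, so some choice separates all members. Proposition~\ref{prop:warren} gives $P\le(16em\ell/n)^n$. For $v=(\log P)/n$, this says $e^v\le Cm(1+v)$. Hence $v\le C\log(em)$ and $e^v\le Cm\log(em)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a),(b)]
Fix an integer $1\le m\le D$ and put $\beta=m/(8D)$. Write $G=\sqrt{1-\beta}\,G_0+\sqrt\beta\,H$ with $G_0,H$ independent standard Gaussian matrices. Let $f(G_0,H)$ be the part of $\cA^\circ(G)$ of Hermite degree at most $m$ in $H$.

If $m=D$, then $f=\cA^\circ$. In general, the squared norm of the degree-$j$ Hermite component of $\cA^\circ$ splits among the $H$-degrees according to the law $\mathrm{Bin}(j,\beta)$. So in the normalized case,
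\[
\E\|\cA^\circ-f\|^2\le KN\,\P[\mathrm{Bin}(D,\beta)>m]\le KN(e/8)^m\le KNe^{-m}.
\]
Let $E$ be the event that $\cA$ succeeds and $\|\cA^\circ-f\|\le\sqrt k/10$. By Markov's inequality,
\begin{equation}\label{eq:trunc}
p_k(\cA)\le\P[E]+Ce^{-m}\one\{m<D\}.
\end{equation}
We now condition on the seed and bound $\P[E]$. On $E$, the located solution $\hs(G)$ is within $13\sqrt k/30$ of $\Pi f$. It therefore differs from $\operatorname{sgn}f$ in at most $0.19k$ coordinates.

Take further independent Gaussian matrices $G_1,\dots,G_{n+1}$. For $u\in\mathbb S^n$, let $H(u)=\sum_ju_jG_j$, and let $G(u)$ and $E(u)$ be the corresponding instance and event. Given the matrices, Lemma~\ref{lem:classes} applies to $u\mapsto f(G_0,H(u))$. Let $u,u'$ be independent and uniform on $\mathbb S^n$. By Cauchy--Schwarz over the classes and Jensen's inequality over the matrices,
\[
\P[E(u),\ E(u'),\ u\text{ and }u'\text{ in the same class}]\ge\frac{\P[E]^2}{(Cm\log(em))^n}.
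\]
On this event, $\hs(G(u))$ and $\hs(G(u'))$ are within Hamming distance $0.48k$.

Given $u$ and $u'$, the two instances have correlation $1-\beta\|u-u'\|^2/2\ge3/4$. So they are coupled as in \eqref{eq:noise} with $\eta\ge\beta\|u-u'\|^2/2$. Apply Proposition~\ref{prop:chaos}, taking for $\cX$ the Hamming ball of radius $k/2$ around the second selected solution, or the empty set if there is none. The probability above is then at most
\[
C\,\E e^{-c\beta N\|u-u'\|^2}\le C\,\Gamma(1+n/2)(c\beta N)^{-n/2}\le C\Big(\frac n{c\beta N}\Big)^{n/2},
\]
where we used the cap estimate $\P[\|u-u'\|\le r]\le r^n$. Consequently, for a constant $C_1$,
\[
\P[E]^2\le C\Big(C_1m\log(em)\sqrt{n/(\beta N)}\Big)^n.
\]
Choose $n=\lfloor\beta N/(eC_1m\log(em))^2\rfloor$. This gives
\[
\P[E]\le C\exp\Big(-\frac{cN}{Dm\log^2(em)}\Big),
\]
a bound that is trivial when $n=0$. In \eqref{eq:trunc}, take $m=D$ for (a), and $m=\min\{D,\lceil\sqrt{N/D}/\log(eN/D)\rceil\}$ for (b).
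\end{proof}

\subsection{Large isolation radii}

Let $\E_a$ denote integration over the row $g^a$. For a map $x=x(G)\in[-1,1]^N$, put
\[
x_a=\E_ax,\qquad I(x)=\frac1N\sum_a\E\|x-x_a\|^2.
\]

\begin{proposition}\label{prop:influence}
For fixed $\iota\in(0,1)$ and $k=\lfloor\iota N\rfloor$,
\[
\P\big[\dist(x,\cS_k^\circ(G))\le\sqrt k/2\big]\le C\sqrt{(1+I(x))/N}.
\]
\end{proposition}
\begin{proof}
Write $I=I(x)$ and assume $1+I\le N$. Let $\zeta_a=\la g^a,x_a\ra/\sqrt N$. Given the other rows, $\zeta_a$ is a centered Gaussian of variance $\|x_a\|^2/N\le1$.

\smallskip\noindent\emph{Step 1: two variance bounds.}
If $\E_aY_a=0$ for every $a$, then $\E[Y_aY_b]=\E[(Y_a-\E_bY_a)(Y_b-\E_aY_b)]$. Hence
\[
\E\Big(\sum_aY_a\Big)^2\le\sum_{a,b}\E(Y_a-\E_bY_a)^2.
\]
For $Y_a=\zeta_a$, the summand is at most $1$ if $b=a$, and at most $\E\|x-x_b\|^2/N$ otherwise. The same holds for $Y_a=|\zeta_a|-\E_a|\zeta_a|$, since $1$-Lipschitz maps do not increase conditional variance. Therefore
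\begin{equation}\label{eq:variance}
\E\Big(\sum_a\zeta_a\Big)^2\le M(1+I),\qquad
\P\Big[\sum_a|\zeta_a|>2M\Big]\le\frac{1+I}M.
\end{equation}

\smallskip\noindent\emph{Step 2: total influence.}
Let $\chi$ equal $1$ on $[0,0.6\sqrt k]$, equal $0$ on $[0.8\sqrt k,\infty]$, and be linear in between. Put $f=\chi(\dist(x,\cS(G)))$ and $f_a=\chi(\dist(x_a,\cS(G)))$. Then $|f-f_a|\le5\|x-x_a\|/\sqrt k$. By \eqref{eq:variance} and Cauchy--Schwarz,
\begin{equation}\label{eq:totalinf}
\sum_a\E[\zeta_af_a]\le\E\Big|\sum_a\zeta_a\Big|+\frac5{\sqrt k}\sum_a\big(\E\|x-x_a\|^2\big)^{1/2}\le C\sqrt{M(1+I)}.
\end{equation}

\smallskip\noindent\emph{Step 3: pivotal rows.}
Let $E_a$ be the event that $|\zeta_a|\le B$ and some $\sigma\in\cS_k^\circ(G)$ has $\|\sigma-x_a\|\le0.6\sqrt k$ and $h_a(\sigma)\le B$. We claim that $\E[\zeta_af_a]\ge c\,\P[E_a]$.

Condition on the other rows and on the component of $g^a$ orthogonal to $x_a$. Every $\tau$ within $0.8\sqrt k$ of $x_a$ has $\la\tau,x_a\ra\ge N/5$. For such $\tau$, the value $h_a(\tau)$ is an affine function of $\zeta_a$ with slope at least $1/5$. So $f_a$ is nondecreasing in $\zeta_a$, and the conditional mean of $\zeta_af_a$ is nonnegative.

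Suppose that $E_a$ holds for some value of $\zeta_a$. At that value, $\sigma$ is the only solution within $0.8\sqrt k$ of $x_a$. By monotonicity, $f_a=\one\{\zeta_a\ge z\}$, where $z$ is the value at which $h_a(\sigma)=\kappa$. Moreover $|z|\le B+5(B+|\kappa|)$, and the standard deviation $v$ of $\zeta_a$ lies in $[1/5,1]$. The conditional mean of $\zeta_af_a$ is then $v\varphi(z/v)\ge c$. This proves the claim.

Now suppose that the event in the proposition holds, along with $\cG$ and the bounds
\[
\sum_a|\zeta_a|\le2M,\qquad\sum_a\|x-x_a\|^2\le kM/1000.
\]
Each of the inequalities $|\zeta_a|\le B$, $\|x-x_a\|\le\sqrt k/10$ and $h_a(\sigma)\le B$ then fails for at most $M/10$ rows. So at least $M/2$ of the events $E_a$ occur. By \eqref{eq:variance} and Markov's inequality, the three added conditions fail with probability at most $C(1+I)/N$. Thus the probability in the proposition is at most $\frac2M\sum_a\P[E_a]+C(1+I)/N$. The claim and \eqref{eq:totalinf} finish the proof.
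\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} and Theorem~\ref{thm:poly}(c)]
We apply Proposition~\ref{prop:influence} for each seed and average. A Hermite monomial of degree $j$ involves at most $j$ rows.

For a stable algorithm, take $x=\E[\cA(\tG)\mid G,\omega]$. Then $I(x)\le\sup_jj(1-\eta)^j\le1/\eta$. If $u$ is the conditional probability of instability given $(G,\omega)$, then $\|x-\cA(G)\|\le\sqrt k/10+2u\sqrt N$. By Markov's inequality, this is at most $\sqrt k/6$ except with probability $30t\sqrt{N/k}$. Theorem~\ref{thm:all} follows.

For a normalized polynomial, take $x=\cA(G)$. The map $\Pi$ is $1$-Lipschitz, so $\E\|x-x_a\|^2\le\E\|\cA^\circ-\E_a\cA^\circ\|^2$. Hence $I(x)$ has mean at most $KD$ over the seed, and Jensen's inequality gives (c).
\end{proof}

\subsection{Optimality of the exponent}

We prove Theorem~\ref{thm:sharp}. Let $k=\lfloor\iota N\rfloor$ and $\nu=\min\{\iota,\eps^2\}/100$, and let $\mathcal B_x$ be the Hamming ball of radius $\nu N$ around $x\in\Sigma_N$. The first lemma is a variant of the isolation lemma of \cite{MVV87}.

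\begin{lemma}\label{lem:onerow}
Let $\kappa<0$ and $\emptyset\ne R\subseteq\mathcal B_x$. Suppose that a standard Gaussian row $g$ is violated by every point of $R$ with probability $q$. Then it is satisfied by exactly one point of $R$ with probability at least $q^2N^{-3/2}/36$.
\end{lemma}
\begin{proof}
The function $Y=\max_{\tau\in R}\la g,\tau\ra/\sqrt N$ is $1$-Lipschitz, and $q=\P[Y<\kappa]\le1/2$. For $u\in[0,1]$, Gaussian isoperimetry gives
\[
\P[\kappa\le Y<\kappa+u]\ge\Phi(\Phi^{-1}(q)+u)-q\ge uq/3.
\]
Suppose that this event holds and two points satisfy the constraint. They differ in some coordinate $i$. Then the maxima $Y_i^+$ and $Y_i^-$, taken over the points of $R$ with $\tau_i=1$ and $\tau_i=-1$, both lie in $[\kappa,\kappa+u)$.

The sum $Y_i^++Y_i^-$ does not depend on $g_i$. It increases at rate at least $1$ as $g$ moves along the unit vector $(x-x_ie_i)/\sqrt{N-1}$. So it lies in $[2\kappa,2\kappa+2u)$ with probability at most $u$. Given the coordinates other than $g_i$, the variable $Y_i^+$ lies in $[\kappa,\kappa+u)$ with probability at most $u\sqrt N$. A union bound over $i$ shows that the desired probability is at least $uq/3-N^{3/2}u^2$. Take $u=qN^{-3/2}/6$.
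\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: a critical planted model.}
Take $\iota$ small, and define
\[
f(z)=c_f\min\big\{1,(|\kappa|-|z|)_+/\sqrt\nu\big\}^2,
\]
where $c_f$ is chosen so that $\E f(\xi)=1$. The function $f$ is even and $\sqrt f$ is Lipschitz. Also $1\le c_f\le1/\P[|\xi|\le|\kappa|/2]$, so $c_fM/N\le3/8$. For $0\le m\le M$, let $\P_m$ have density $\prod_{a\le m}f(h_a(x))$ with respect to $\P$.

Let $\tau$ be at distance $dN$ from $x$, with $\nu<d\le2\iota$. Under each $\P_m$ the rows are independent, and $h_a(\tau)=(1-2d)h_a(x)+2\sqrt{d(1-d)}\,\xi_a$ with independent standard Gaussians $\xi_a$. We have $f\ge1$ on $[\kappa+\sqrt d,\kappa+2\sqrt d]$, so $h_a(x)$ lies in this interval with probability at least $c\sqrt d$. When it does, $\tau$ violates row $a$ with probability at least $c$. These constants depend only on $\kappa$. Hence $\P_m[\tau\in\cS(G)]\le e^{-c\sqrt d\,M}$. For small $\iota$, a union bound gives
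\begin{equation}\label{eq:annulus}
\P_m\big[\text{some solution }\tau\text{ has }\nu N<\dH(\tau,x)\le2k\big]\le e^{-\Omega(N)}.
\end{equation}

The probability that $\mathcal B_x$ contains a solution is $1$ under $\P_M$. Under $\P_0$ it is at most $|\mathcal B_x|(1-\Phi(\kappa))^M\le1/2$. Choose $m<M$ such that it increases by at least $1/(2M)$ from $\P_m$ to $\P_{m+1}$. Let $R$ be the set of points of $\mathcal B_x$ that satisfy all rows other than $m+1$. This set has the same law under both measures. So with $\P_m$-probability at least $1/(2M)$, the set $R$ is nonempty and all of its points violate row $m+1$.

Under $\P_m$ that row is standard Gaussian and independent of $R$. By Lemma~\ref{lem:onerow} and Jensen's inequality, $\mathcal B_x$ contains exactly one solution with probability at least $cN^{-7/2}$. Let $\mathcal U_x$ be the event that $\mathcal B_x$ contains a $k$-isolated solution. With \eqref{eq:annulus}, we get $\P_m[\mathcal U_x]\ge N^{-4}$. By symmetry, the same $m$ works for all $x$.

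\smallskip\noindent\emph{Step 2: a stable score.}
Let $F_x(G)=\prod_{a\le m}(f(h_a(x))+\eta)$. Then $\E[F_x\one_{\mathcal U_x}]\ge N^{-4}$ and $|\log F_x|\le CN\log N$. Splitting the range of $\log F_x$ into unit intervals, we find $\theta>0$ such that
\begin{equation}\label{eq:level}
\P[\mathcal U_x,\ F_x\ge\theta]\ge N^{-6}/\theta.
\end{equation}
Let $\overline F$ be the average of $F_x$ over $x\in\Sigma_N$. We claim that, for a constant $C_2$,
\begin{equation}\label{eq:score}
\E\overline F^{\,2}\le e^{C_2\eta N},\qquad
\E\big[F_x(G)^2/F_x(\tG)\big]\le e^{C_2\eta N}.
\end{equation}

For the first bound, let $r=\la x,x'\ra/N$. The first Hermite coefficient of $f$ vanishes and $\E f(\xi)^2\le c_f$. Hence $\E[F_xF_{x'}]\le(1+\eta)^{2M}e^{c_fMr^2}$. The average of $e^{c_fMr^2}$ over $x,x'$ is at most $(1-2c_fM/N)^{-1/2}\le2$.

For the second bound, let $X$ and $X'$ be the values of one factor of $F_x$ at $G$ and $\tG$. Put $\Delta=|\sqrt X-\sqrt{X'}|$. Since $\sqrt{f+\eta}$ is Lipschitz, $\E\Delta^2\le C\eta$ and $\E\Delta^4\le C\eta^2$. The pair $(X,X')$ is exchangeable and $X,X'\ge\eta$, so
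\[
\E\frac{X^2}{X'}=\E X+\E\frac{(X-X')^2(X+X')}{2XX'}
\le1+\eta+4\E\big[\Delta^2(1+\Delta/\sqrt\eta)^2\big]\le1+C\eta.
\]
Multiplying over the rows proves \eqref{eq:score}.

\smallskip\noindent\emph{Step 3: the algorithm.}
Let $J=\lceil2/\eps\rceil$ and $\Lambda=C_3\eta N$, with $C_3$ large. Put $\Lambda_j=(2^j-1)\Lambda$ and $\Gamma=2\Lambda_J+\Lambda$. Define the weight
\[
\phi_x(G)=\frac1J\,\#\{0\le j<J:\ F_x(G)\ge\theta e^{-\Lambda_j}\}.
\]
The seed is a Poisson process $\mathcal C$ on $\Sigma_N$ with uniform intensity of total mass $n=\theta e^{-\Gamma}$. The algorithm computes $\Pi(\sum_{x\in\mathcal C}\phi_x(G)x)$. If a $k$-isolated solution lies within $2\sqrt{\nu N}\le\eps\sqrt N/5$ of this point, it outputs that solution. Otherwise it outputs the point itself.

Call $x$ \emph{active} if $\phi_x(G)>0$ or $\phi_x(\tG)>0$. The active fraction of $\Sigma_N$ is at most $e^{\Lambda_J}(\overline F(G)+\overline F(\tG))/\theta$. By \eqref{eq:score}, the expected number of ordered pairs of active points of $\mathcal C$ is at most
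\[
4e^{2\Lambda_J-2\Gamma+C_2\eta N}=4Q,\qquad\text{where }Q=e^{-\Gamma-\Lambda+C_2\eta N}.
\]

Suppose that $\phi_x(G)>\phi_x(\tG)+1/J$. Then $F_x(G)\ge\theta e^{-\Lambda_j}$ and $F_x(\tG)<\theta e^{-\Lambda_{j+1}}$ for some $j$. This forces $F_x(G)^2/F_x(\tG)>\theta e^{\Lambda}$. By \eqref{eq:score} and symmetry, the expected number of points of $\mathcal C$ whose weight changes by more than $1/J$ is at most $2Q$. If no such point exists and at most one point is active, the output moves by at most $\eps\sqrt N/2+2\eps\sqrt N/5$. So the algorithm is $(\eps\sqrt N,6Q)$-stable.

It succeeds whenever some $x\in\mathcal C$ satisfies the event in \eqref{eq:level} and no other point of $\mathcal C$ is active. Therefore $p\ge e^{-\Gamma}N^{-6}-4Q$. Since $\eta N\ge\log N$, a large $C_3$ gives $p\ge e^{-\Gamma}N^{-6}/2\ge e^{-C\eta N}$ and $6Q\le e^{-\eta N}p$.
\end{proof}

\subsection{The last solution at the satisfiability threshold}\label{sec:critical}

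\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Put $\eps=(\iota/200)^2$ and $\alpha_\kappa=2/(\pi\kappa^2)$, and take $\kappa>0$ large enough for Proposition~\ref{prop:lsz}. Let $g^1,g^2,\dots$ be an infinite sequence of rows. Let $S_m$ be the solution set of the first $m$ rows, and let $T=\min\{m:S_m=\emptyset\}$.

For $X\subseteq\Sigma_N$, define the Gaussian width $w(X)=\E\max_{\tau\in X}\la g,\tau\ra/\sqrt N$, with $w(\emptyset)=0$. For nonempty $X$, Gaussian concentration gives
\begin{align}
\P[\text{all of $X$ violates one fresh row}]&\le e^{-(w(X)-\kappa)_+^2/2},\label{eq:kill}\\
\P[\text{some point of $X$ satisfies $j$ fresh rows}]&\le e^{-(\kappa\sqrt j-w(X))_+^2/2}.\label{eq:survive}
\end{align}
For \eqref{eq:survive}, apply concentration to the sum of the $j$ rows divided by $\sqrt j$. Since $w(\Sigma_N)=\sqrt{2N/\pi}$, \eqref{eq:survive} and Proposition~\ref{prop:lsz} show that $|T/(\alpha_\kappa N)-1|\le2\eps$ with probability $1-o(1)$. The bound \eqref{eq:survive} also gives $\sum_a\P[T\ge a]^{1/2}=O(N)$.

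\smallskip\noindent\emph{Step 1: $\operatorname{Var}T=O(N)$.}
Define $S_m^{(a)}$ and $T^{(a)}$ by ignoring row $a$, without reindexing. Then $T^{(a)}\ge T$, with equality if $T<a$. For $j\ge1$, let $m_j$ be the first $m$ with $w(S_m^{(a)})\le\kappa\sqrt j/2$.

By \eqref{eq:survive}, we have $T^{(a)}\le m_j+j+1$ except with probability $e^{-\kappa^2j/8}$. If $m_j\ge1$, the set $S^{(a)}_{m_j-1}$ is independent of $g^a$ and has width greater than $\kappa\sqrt j/2$. So by \eqref{eq:kill}, we have $T\ge m_j$ except with probability $Ce^{-cj}$. Thus $T^{(a)}-T$ has exponential tails, uniformly in $a$ and $N$. By Efron--Stein and Cauchy--Schwarz,
\[
\operatorname{Var}T\le\sum_a\E(T^{(a)}-T)^2\le C\sum_a\P[T\ge a]^{1/2}=O(N).
\]

\smallskip\noindent\emph{Step 2: a time at which the width is bounded.}
By \eqref{eq:survive}, the expected number of times $m$ with $S_m\ne\emptyset$ and $w(S_m)\le i+1$ is at most $C(i+1)^2$. With \eqref{eq:kill}, this gives
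\[
\P[w(S_{T-1})>w_0]\le\sum_{i\ge w_0}C(i+1)^2e^{-(i-\kappa)^2/2}\le\frac14
\]
for a large integer constant $w_0$. By Step 1, $T-1$ lies in a fixed window of width $O(\sqrt N)$ with probability at least $3/4$. So there is a deterministic $m$ with $|m/(\alpha_\kappa N)-1|\le2\eps+o(1)$ and
\begin{equation}\label{eq:width}
\P[S_m\ne\emptyset,\ w(S_m)\le w_0]\ge cN^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: removing close neighbors.}
Fix $\sigma$, and use the notation of Section~\ref{sec:prop} for the first $m$ rows. Write $S_m^\sigma=\{\tau\in S_m:\la\tau,\sigma\ra\ge0\}$. Call $W$ \emph{regular} if $|J_\tau|\ge m/10$ whenever $d_\tau\le\delta$. Let $E_\sigma$ be the event that $\sigma\in S_m$, $w(S^\sigma_m)\le w_0$, and $W$ is regular. By \eqref{eq:width} and Lemma~\ref{lem:regular}, $\sum_\sigma\P[E_\sigma]\ge cN^{-1/2}$.

Condition on a regular $W$ and on $\sigma\in S_m$. The $y_a$ are then independent and identically distributed. As $\kappa>0$, a point $\tau$ with $0<d_\tau\le\delta$ violates each row $a\in J_\tau$ with $y_a<\sqrt{d_\tau}/2$. So it is a solution with probability at most $e^{-c\sqrt{d_\tau}N}$. For a small constant $\delta'\le\delta$, a union bound shows that $\sigma$ is $\delta'N$-isolated with conditional probability at least $1/2$.

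By \eqref{eq:mono}, this event and the event $\{w(S_m^\sigma)\le w_0\}$ are both decreasing in $y$. Harris's inequality gives
\[
\P[E_\sigma,\ \sigma\text{ is $\delta'N$-isolated}]\ge\tfrac12\P[E_\sigma].
\]

\smallskip\noindent\emph{Step 4: removing the other solutions.}
On this last event, add $j=\lceil(2w_0/(\delta'\kappa))^2\rceil$ rows, and set $M=m+j$. With probability at least $c$, each new row has $h_a(\sigma)\in[\kappa,(1+\delta')\kappa]$. Independently, let $\overline g$ be the average of the new rows, projected orthogonally to $\sigma$. The variable $\max_{\tau\in S_m^\sigma}\la\overline g,\tau\ra/\sqrt N$ is nonnegative and has mean at most $w_0/\sqrt j$. So it is less than $\delta'\kappa$ with probability at least $1/2$.

When both events occur, each $\tau\in S_m^\sigma\setminus\{\sigma\}$ has an average of $h_a(\tau)$ over the new rows that is less than
\[
(1-2\delta')(1+\delta')\kappa+\delta'\kappa\le\kappa.
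\]
Hence $S_M^\sigma=\{\sigma\}$. Writing $Y=\#\{\sigma:S_M^\sigma=\{\sigma\}\}$, we have shown that $\E Y\ge cN^{-1/2}$. The points counted by $Y$ have pairwise negative inner products, so $Y\le N+1$ always.

\smallskip\noindent\emph{Step 5: locating the solution.}
Let $G$ consist of the first $M$ rows. Put $u=G^\top\one/\sqrt M$ and $x=\Pi(u/\sqrt\eps)$. Let $\mathcal H$ be the event that $\|u\|_1\le(1+\eps)\sqrt{2/\pi}\,N$ and at most $\sqrt\eps N$ coordinates have $|u_i|\le\sqrt\eps$. Since $u$ is standard Gaussian, $\P[\mathcal H^c]\le e^{-cN}$.

Every solution $\sigma$ satisfies $\la u,\sigma\ra\ge\kappa\sqrt{MN}\ge(1-2\eps)\sqrt{2/\pi}\,N$. On $\mathcal H$, the sum of $|u_i|$ over the coordinates with $\sigma_i\ne\operatorname{sgn}u_i$ is therefore at most $2\eps N$. It follows that $x$ and $\sigma$ differ in at most $3\sqrt\eps N$ coordinates, and
\[
\|x-\sigma\|^2\le12\sqrt\eps N\le k/9.
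\]
In particular, on $\mathcal H$ any two solutions have positive inner product, so $Y=\one\{|S_M|=1\}$. A unique solution is $k$-isolated. With $K=\eps^{-1/2}$, we conclude that
\[
p_k(\cA)\ge\E Y-(N+1)\P[\mathcal H^c]\ge cN^{-1/2}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:sharp} identify the optimal exponent for general stable algorithms at small linear radii. Polynomials are a more restricted class, and we do not know whether Theorem~\ref{thm:poly} is sharp when $D$ grows.

\begin{problem}
For small $\iota$, do normalized polynomials of degree at most $cN$ locate an $\iota N$-isolated solution with probability at most $e^{-cN}$?
\end{problem}

At large radii, our upper and lower bounds match for fixed $\eta$ or fixed $D$. They do not match when $\eta\to0$ or $D\to\infty$.

\begin{problem}
Can the term $(\eta N)^{-1/2}$ in Theorem~\ref{thm:all} be replaced by $N^{-1/2}+e^{-c\eta N}$?
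\end{problem}

Finally, Lemma~\ref{lem:flow} depends on the monotonicity in \eqref{eq:mono}. With two-sided constraints, moving $\sigma$ toward one boundary can repair a neighbor that violates the other boundary.

\begin{problem}
Does Theorem~\ref{thm:main} hold for the symmetric binary perceptron?
\end{problem}

\end{document}
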